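\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}_N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}

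\begin{document}

\title[A short proof of the LDP for the ZRP]{A Short Proof of Matching Large Deviation Bounds for the Zero-Range Process in the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the large deviation principle of Fehrman, Gess and Heydecker for the zero-range process on $\Z^d$, in every dimension and under the same hypotheses on the jump rate. On the probabilistic side, an exponential martingale and its time reversal yield the replacement estimate, the finiteness of the entropy dissipation, and the law of large numbers for the tilted process. No one-block or two-block estimate is needed. On the analytic side, we match the bounds by mollifying the density together with its current. No existence, uniqueness or regularity theory for the skeleton equation is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
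\tableofcontents

\section{Introduction \& Main Result}\label{sec:intro}

Let $\N=\{0,1,\dots\}$ and $\lambda:\N\to[0,\infty)$. The zero-range process with jump rate $\lambda$ is the Markov process on $X=\N^{\Z^d}$ whose generator acts on local functions by
\begin{equation}\label{eq:gen}
Lh(\eta)=\sum_{x\sim y}\lambda(\eta(x))\big(h(\eta-1_x+1_y)-h(\eta)\big).
\end{equation}
Here and below, $\sum_{x\sim y}$ runs over ordered pairs of neighbours, and $1_x$ is a single particle at $x$. The empirical density
\[
\pi^N_t=N^{-d}\sum_{x\in\Z^d}\eta_{N^2t}(x)\,\delta_{x/N},\qquad 0\le t\le T,
\]
has the hydrodynamic limit $\partial_t\rho=\Delta\varphi(\rho)$, where $\varphi(r)$ is the equilibrium mean of $\lambda$ at density $r$.

\medskip\noindent
The large deviations of $\pi^N$ were studied by Benois, Kipnis and Landim \cite{BKL95} and in \cite{KL99}, where the lower bound is restricted to regular trajectories. Fehrman and Gess \cite{FG23} removed this restriction on the torus when $\varphi^{1/2}$ is convex or concave. Fehrman, Gess and Heydecker \cite{FGH25} then obtained matching bounds on $\Z^d$ under the hypotheses (A1--2) below. Theirs is the only proof we know in this generality, and the recent work \cite{ST26} also relies on it. Our purpose is to prove their theorem by a more elementary route. The argument differs from theirs at three points.

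\medskip\noindent
The first is the replacement of the jump rate by a function of the density. In \cite{FGH25} this is done by adding a local averaging step to the classical scheme of \cite{GPV88,KOV89}, which consists of the Feynman--Kac formula and the one-block and two-block estimates. We work directly on a box of small macroscopic size. Let $p_k$ be the fraction of its sites holding $k$ particles, and let $p(\lambda)$ be the average jump rate in the box. Time reversal shows that
\[
\lambda(k+1)\,p_{k+1}\approx p(\lambda)\,p_k
\]
under any law whose relative entropy is $O(N^d)$. This recursion characterises the equilibrium marginals, and the replacement follows.

\medskip\noindent
The second is the matching of the bounds. In \cite{FG23,FGH25} one smooths the control $g$ in the \emph{skeleton equation}
\begin{equation}\label{eq:sk}
\partial_t\rho=\Delta\varphi(\rho)-\nabla\cdot\big(\varphi^{1/2}(\rho)g\big)
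\end{equation}
and solves the equation again. To recover the original path one needs uniqueness for controls that are merely in $L^2$, which is proved through renormalised kinetic solutions. We instead write \eqref{eq:sk} as $\partial_t\rho+\nabla\cdot j=0$ and smooth the pair $(\rho,j)$. This equation is linear, so the smoothed pair still solves it. The cost is not assumed convex, but it is dominated by the convex quantity $(|j|^2+|\nabla\rho|^2)/\rho$, and that suffices for it to converge.

\medskip\noindent
The third is the lower bound near a smooth path. We tilt by an explicit, compactly supported vector field, which need not be a gradient, so there is no elliptic problem to solve. Comparing the tilted law with a time-reversed tilt gives a Gronwall inequality that identifies the limit. Thus no uniqueness theorem is needed here either.

\medskip\noindent
Several of these tools have a history. Smoothing paths of finite energy by convolution, for a nonconvex rate function, is due to Quastel, Rezakhanlou and Varadhan \cite{QRV99}; see also \cite{BLM09}. The convolution inequality we use is standard in optimal transport \cite[Section 8.1]{AGS08}. Combining forward and backward martingales is an idea of Lyons and Zheng \cite{LZ88}, and time reversal is applied to rate functions of zero-range processes in \cite{GH23}. For $\lambda(k)=k$, the recursion above is the identity behind the Stein--Chen method \cite{Che75}. Non-gradient tilts appear in \cite{BDGJL07}, and our Gronwall argument is a path-space form of Yau's relative entropy method \cite{Yau91}. We derive both bounds from laws of finite entropy, as in \cite{DE97,Mar18}. We have not found the argument of Section \ref{sec:repl} in the literature. The well-posedness theory of \eqref{eq:sk} in \cite{FGH25} is of independent interest, and we do not recover it.

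\medskip\noindent
\emph{Hypotheses on the jump rate.} As in \cite{FGH25}, we assume the following.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\lambda(0)=0$, $\lambda(k)>0$ for $k\ge1$, and there is $c<\infty$ with $\lambda(k')-\lambda(k)\le c(k'-k)$ for $k'\ge k$.
\item $\lambda$ is nondecreasing, and there are $k_0\in\N$ and $\delta_0>0$ with $\lambda(k+k_0)\ge\lambda(k)+\delta_0$ for all $k$.
\end{enumerate}
Fix $d\ge1$, $T<\infty$ and $\gamma>0$. The equilibrium measures $\nu_r$, the partition function $Z$ and the path space $\DD$ are defined in Section \ref{sec:prelim}. We write $u$ for a point of $\R^d$. The symbols $\iint$ and $L^2$ refer to $[0,T]\times\R^d$ unless another domain is indicated.

\begin{definition}[Rate Function]\label{def:rate}
For $r\ge0$ let
\[
\Psi(r)=r\log\frac{\varphi(r)}{\varphi(\gamma)}-\log\frac{Z(\varphi(r))}{Z(\varphi(\gamma))}.
\]
For a measure $\mu$ on $\R^d$, set $\cH(\mu)=\int\Psi(\rho)\,du$ if $\mu=\rho\,du$, and $\cH(\mu)=\infty$ if $\mu$ has no density. Suppose that $\pi\in\DD$ has densities $\rho\in C([0,T];L^1_\loc(\R^d))$ and that $\nabla\varphi^{1/2}(\rho)\in L^2$. Then
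\[
\cI(\pi)=\cH(\pi_0)+\frac14\inf\|g\|_{L^2}^2,
\]
where the infimum is over the vector fields $g\in L^2$ for which \eqref{eq:sk} holds weakly:
\[
\langle f,\pi_t-\pi_0\rangle=\int_0^t\!\!\int\big(\varphi^{1/2}(\rho)g-\nabla\varphi(\rho)\big)\cdot\nabla f
\qquad\text{for all }f\in C_c^\infty(\R^d),\ t\le T.
\]
For all other $\pi\in\DD$, set $\cI(\pi)=\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \textup{(A1--2)}, and let $\eta_0$ have law $\nu_\gamma$. For every open $\mathcal U\subset\DD$ and every closed $\mathcal A\subset\DD$,
\[
\liminf_N N^{-d}\log\PP(\pi^N\in\mathcal U)\ge-\inf_{\mathcal U}\cI,
\qquad
\limsup_N N^{-d}\log\PP(\pi^N\in\mathcal A)\le-\inf_{\mathcal A}\cI.
\]
\end{theorem}

\begin{remark}[Conventions]
The definition in \cite{FGH25} prints $\frac12$ where we have $\frac14$. This is a slip of normalisation. The constant $\frac12$ belongs to the generator $\frac12L$, with $\frac12\Delta\varphi$ in \eqref{eq:sk}, which is the convention of the functional $J$ in Section 3 of that paper. That version is Theorem \ref{thm:main} for the rate $\lambda/2$. For the generator \eqref{eq:gen} the constant is $\frac14$, as dictated by the expansion \eqref{eq:taylor} below.

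Continuity in $L^1_\loc$ is meant in the strong topology. By Lemma \ref{lem:cont}, asking only for vague continuity gives the same rate function.
\end{remark}

Section \ref{sec:prelim} collects preliminaries. Sections \ref{sec:repl}--\ref{sec:lower} are probabilistic and prove Theorem \ref{thm:partial}, which consists of an upper bound and of a lower bound near smooth paths. Section \ref{sec:equiv} is analytic and proves Theorem \ref{thm:equiv}, which shows that these bounds match. Apart from the construction of the process, we quote only textbook results.

\section{Preliminaries}\label{sec:prelim}

Constants $C$ may change from line to line, and never depend on $N$. For an integer $R\ge1$ we write $\Lambda_R=\{x\in\Z^d:|x|_\infty\le RN\}$.

\subsection{Preliminaries on the Zero-Range Process}
By (A1--2), $k/C\le\lambda(k)\le Ck$. Hence $Z(\phi)=\sum_{k\ge0}\phi^k/(\lambda(1)\cdots\lambda(k))$ is entire. For $\phi\ge0$, the normalised terms of this series form the unique probability vector $p$ on $\N$ such that
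\begin{equation}\label{eq:rec}
\lambda(k+1)\,p_{k+1}=\phi\,p_k\qquad\text{for all }k\ge0.
\end{equation}
Its mean $\varrho(\phi)=\phi Z'(\phi)/Z(\phi)$ is smooth on $[0,\infty)$, and $p(\lambda):=\sum_k\lambda(k)p_k=\phi$. The following is known \cite[(5.2)]{LSV96}, and we include the short proof.

\begin{lemma}\label{lem:phi}
The map $\varrho$ has a smooth inverse $\varphi:[0,\infty)\to[0,\infty)$, with $\varphi(0)=0$ and $1/C\le\varphi'\le C$.
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be independent with law $p$. Their variance is $V=\phi\varrho'(\phi)$. By \eqref{eq:rec}, the covariance of $\lambda(\xi)$ and $\xi$ is $\phi$, so $\E[(\lambda(\xi)-\lambda(\xi'))(\xi-\xi')]=2\phi$. By (A1--2),
\[
\frac{\delta_0}{2k_0}\big((\xi-\xi')^2-k_0^2\big)\le(\lambda(\xi)-\lambda(\xi'))(\xi-\xi')\le c(\xi-\xi')^2.
\]
Taking expectations gives $\phi/c\le V\le C(1+\phi)$. Thus $\varrho'\ge1/c$ everywhere, and $\varrho'$ is bounded on $[1,\infty)$. On $[0,1]$ it is bounded by continuity.
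\end{proof}

Let $\nu_r$ be the product measure on $X$ whose marginal solves \eqref{eq:rec} with $\phi=\varphi(r)$. Under $\nu_\gamma$ the probability of $\eta(0)=k$ is at most $C^k/k!$. Therefore $\eta(0)$ has all exponential moments, and
\begin{equation}\label{eq:w}
\nu_\gamma\big(e^{w(\eta(0))}\big)<\infty\qquad\text{for the convex, superlinear function }w(r)=\tfrac12r\log(1+r).
\end{equation}

From now on time is accelerated: $\eta_t$ denotes the process at time $N^2t$, started from $\nu_\gamma$. We write $\PP$ for its law on $[0,T]$, suppressing the dependence on $N$. The process is constructed in \cite{And82} as a limit of finite systems. We use two standard properties of it.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item The path is c\`adl\`ag in the product topology and changes only by jumps $\eta\mapsto\eta-1_x+1_y$ with $x\sim y$. The number $J^{xy}_t$ of jumps from $x$ to $y$ up to time $t$ is finite and has intensity $N^2\lambda(\eta_{t-}(x))$. No two of these counting processes jump at the same time.
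\item The process is stationary and reversible: for each $t$, the paths $(\eta_{(t-s)-})_{s\le t}$ and $(\eta_s)_{s\le t}$ have the same law.
\end{enumerate}
Property (P1) is the pathwise meaning of \eqref{eq:gen}. Property (P2) is inherited from the finite systems, for which \eqref{eq:rec} gives detailed balance. Stationarity and Jensen's inequality in time show that
\begin{equation}\label{eq:jensen}
\E\exp\Big(\frac{\theta}{t-s}\int_s^t\sum_{x\in\Lambda_R}\eta_{s'}(x)\,ds'\Big)\le e^{C_{R,\theta}N^d}\qquad(\theta>0,\ s<t).
\end{equation}

\subsection{Topological Definitions}
Let $\mathcal M$ be the space of nonnegative Radon measures on $\R^d$ with the vague topology. For a suitable sequence $f_i\in C_c^\infty(\R^d)$, it is complete and separable under the metric $\sum_i2^{-i}(1\wedge|\langle f_i,\mu-\mu'\rangle|)$. Let $\DD$ be the Skorokhod space of paths $[0,T]\to\mathcal M$, and let $\mathcal C\subset\DD$ be the set of continuous paths. Convergence in $\DD$ to a point of $\mathcal C$ is uniform. We identify absolutely continuous measures with their densities.

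Functions in $C_c^\infty([0,T]\times\R^d)$ need not vanish at $t=0$ or $t=T$. Every supremum over test functions below can be restricted to a fixed countable family, by separability in the $C^2$ norm on each compact set. We always list such a family starting with the zero function.

\subsection{Relative Entropy}
Let $\psi(s)=\log\nu_\gamma(e^{s\eta(0)})$. Its Legendre transform on $[0,\infty)$ is $\Psi$, and
\[
\Psi'(r)=\log\frac{\varphi(r)}{\varphi(\gamma)},\qquad\psi'(\Psi'(r))=r,\qquad\Psi''(r)\ge\frac1{Cr}\qquad(r>0).
\]
Write $\Psi(r|v)=\Psi(r)-\Psi(v)-\Psi'(v)(r-v)$, so that $\Psi(r|\gamma)=\Psi(r)$, and define $\varphi(r|v)$ in the same way. Since $\varphi$ is smooth and Lipschitz, and $\Psi''\ge1/(Cr)$,
\begin{equation}\label{eq:bregman}
|\varphi(r|v)|\le C\min\{|r-v|,|r-v|^2\}\le C'\,\Psi(r|v)
\end{equation}
for all $r\ge0$, uniformly for $v$ in a compact subset of $(0,\infty)$.

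For $f\in C_c^\infty(\R^d)$ put
\[
\Xi_f(\mu)=\langle f,\mu\rangle-\int\psi(f)\,du,\qquad
\Xi^N_f(\eta)=\sum_x\big(f(x/N)\eta(x)-\psi(f(x/N))\big).
\]
Then $\nu_\gamma(e^{\Xi^N_f})=1$, and
\begin{equation}\label{eq:dual}
\cH(\mu)=\sup_f\Xi_f(\mu).
\end{equation}
Indeed, ``$\ge$'' is Young's inequality. For the converse, approximation shows that the supremum is unchanged if we allow bounded Borel $f$ of bounded support. If $\mu$ charges a bounded null set, take large multiples of its indicator. If $\mu=\rho\,du$, take truncations of $\Psi'(\rho)$ and use monotone convergence.

Let $\Ent(\Q|\PP)$ denote relative entropy on path space. We use the entropy inequality $\E_\Q Y\le\Ent(\Q|\PP)+\log\E e^Y$ in two forms. For an event $E$, and for variables with $\E e^{Y_i}\le1$,
\begin{align}
\Q(E)\log\frac1{\PP(E)}&\le\Ent(\Q|\PP)+\log2,\label{eq:event}\\
\E_\Q\max_{i\le n}Y_i&\le\Ent(\Q|\PP)+\log n.\label{eq:max}
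\end{align}
Call a sequence of laws $(\Q_N)$, indexed by infinitely many $N$, \emph{admissible} if $\Ent(\Q_N|\PP)\le CN^d$. For such a sequence, \eqref{eq:w} and the entropy inequality give
\begin{equation}\label{eq:moment}
\sup_{t\le T}\EQ\sum_{x\in\Lambda_R}w(\eta_t(x))\le C_RN^d.
\end{equation}
The same bound then holds with $\eta_t(x)$ or $\lambda(\eta_t(x))$ in place of $w(\eta_t(x))$. By the convexity and superlinearity of $w$, the masses $N^{-d}\sum_{x\in\Lambda_R}\eta_t(x)$ and their time integrals are uniformly integrable under $\Q_N$.

\section{Replacement Estimate in Infinite Volume}\label{sec:repl}

We first state the bounds to be proved in this section and the next two. They are expressed in terms of a density and its current.

\begin{definition}\label{def:flow}
A \emph{flow} is a pair $(\pi,j)$ with the following properties. The path $\pi\in\mathcal C$ satisfies $\cH(\pi_0)<\infty$, and the measure $\pi_t(du)\,dt$ has a density $\rho$. There are vector fields $b,\beta\in L^2$, vanishing on $\{\rho=0\}$, with $j=\sqrt\rho\,b$ and $\nabla\rho=\sqrt\rho\,\beta$. Finally,
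\begin{equation}\label{eq:ce}
\langle f,\pi_t-\pi_0\rangle=\int_0^t\!\!\int j\cdot\nabla f\qquad\text{for all }f\in C_c^\infty(\R^d),\ t\le T.
\end{equation}
The \emph{cost} of the flow is
\begin{equation}\label{eq:cost}
\cE(\pi,j)=\cH(\pi_0)+\frac14\iint\frac{|j+\nabla\varphi(\rho)|^2}{\varphi(\rho)}
=\cH(\pi_0)+\frac14\iint\frac{\rho}{\varphi(\rho)}\,\big|b+\varphi'(\rho)\beta\big|^2,
\end{equation}
where the integrands are zero on $\{\rho=0\}$. Set $\cI^{\rm up}(\pi)=\inf\{\cE(\pi,j):(\pi,j)\text{ is a flow}\}$, with $\inf\emptyset=\infty$. A flow $(v,j)$ is \emph{smooth} if $v>0$ and both $v-\gamma$ and $j$ belong to $C_c^\infty([0,T]\times\R^d)$.
\end{definition}

By Lemma \ref{lem:phi} and the Sobolev chain rule, for $0\le\rho\in L^1_\loc$ we have
\begin{equation}\label{eq:chain}
\nabla\rho\in\sqrt\rho\,L^2\iff\nabla\varphi(\rho)\in\varphi^{1/2}(\rho)\,L^2\iff\nabla\varphi^{1/2}(\rho)\in L^2.
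\end{equation}
For the second equivalence, differentiate $(\varphi(\rho)+\eps)^{1/2}$ in one direction and use the product rule in the other.

\begin{theorem}\label{thm:partial}
Assume \textup{(A1--2)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mathcal A\subset\DD$ is closed, then $\limsup_NN^{-d}\log\PP(\pi^N\in\mathcal A)\le-\inf_{\mathcal A}\cI^{\rm up}$.
\item If $(v,j)$ is a smooth flow and $\mathcal U\ni v$ is open, then $\liminf_NN^{-d}\log\PP(\pi^N\in\mathcal U)\ge-\cE(v,j)$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Overview of the Proof of Theorem \ref{thm:partial}.}
Both parts come from studying the limit points of an admissible sequence. For (i) the sequence consists of conditioned laws, and for (ii) of tilted laws. In each case we must identify the limit of the jump rates, and this is the task of the present section.

Given $\eps\in(0,1)$, let $\ell=\lceil\eps N\rceil$ and $B_z=z+\{0,\dots,\ell-1\}^d$. Let $p^z=p^z(\eta)$ be the empirical law of the occupation numbers in $B_z$:
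\[
p^z_k=\ell^{-d}\,\#\{x\in B_z:\eta(x)=k\}.
\]
We write $\bar p$ for the mean of a probability vector $p$ on $\N$. Thus $\bar p^z$ and $p^z(\lambda)$ are the average density and the average jump rate in $B_z$.

\begin{theorem}[Replacement]\label{thm:repl}
If $(\Q_N)$ is admissible, then for every $R$, with $p^z=p^z(\eta_t)$,
\[
\lim_{\eps\to0}\limsup_{N}\,N^{-d}\sum_{z\in\Lambda_R}\EQ\int_0^T\big|p^z(\lambda)-\varphi(\bar p^z)\big|\,dt=0.
\]
\end{theorem}

We begin with the martingale inequalities used throughout the paper. A \emph{tilt} is a family $a=(a_{xy})_{x\sim y}$ of bounded Borel functions on $[0,T]\times X$, all but finitely many of them zero, with $a_{xy}=-a_{yx}$. Define
\begin{align*}
S_t(a)&=\sum_{x\sim y}\int_0^ta_{xy}(s,\eta_{s-}-1_x)\,dJ^{xy}_s,\\
A_t(a)&=N^2\sum_{x\sim y}\int_0^t\lambda(\eta_s(x))\big(e^{a_{xy}(s,\eta_s-1_x)}-1\big)\,ds.
\end{align*}
A term containing the factor $\lambda(\eta(x))$ is read as zero when $\eta(x)=0$.

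\begin{lemma}\label{lem:fb}
The process $M_t(a)=e^{S_t(a)-A_t(a)}$ is a local martingale. For $t\le T$ and Borel $h\ge0$,
\begin{align}
\E\big[h(\eta_0)\,e^{S_t(a)-A_t(a)}\big]&\le\nu_\gamma(h),\label{eq:fwd}\\
\E\big[h(\eta_t)\,e^{-S_t(a)-A_t(a)}\big]&\le\nu_\gamma(h),\label{eq:bwd}\\
\E\big[e^{-A_t(a)}\big]&\le1.\label{eq:sym}
\end{align}
\end{lemma}

\begin{proof}
By (P1), $dM_t=M_{t-}\sum_{x\sim y}(e^{a_{xy}}-1)\big(dJ^{xy}_t-N^2\lambda(\eta_{t-}(x))\,dt\big)$. So $M$ is a positive local martingale, hence a supermartingale, and \eqref{eq:fwd} follows.

A jump from $x$ to $y$ takes $\zeta+1_x$ to $\zeta+1_y$, and $a_{xy}$ is evaluated at $\zeta$. On the reversed path it becomes a jump from $y$ to $x$ with the same $\zeta$. Hence, for the reversed path and the tilt $(s,\zeta)\mapsto a(t-s,\zeta)$, the two functionals equal $-S_t(a)$ and $A_t(a)$. Now \eqref{eq:bwd} follows from \eqref{eq:fwd} and (P2). Applying Cauchy--Schwarz to \eqref{eq:fwd} and \eqref{eq:bwd} with $h=1$ gives \eqref{eq:sym}.
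\end{proof}

Fix an admissible sequence, and define finite measures $\mu_x$ on $X$ by
\[
\mu_x(h)=\EQ\int_0^T\lambda(\eta_t(x))\,h(\eta_t-1_x)\,dt.
\]
This measure describes the other particles when one particle leaves $x$. In equilibrium it does not depend on $x$. The next lemma shows that under $\Q_N$ it varies slowly in the total variation norm $\|\mu\|=\sup_{|h|\le1}\mu(h)$.

\begin{lemma}\label{lem:bv}
$\displaystyle\sum_{x\sim y\in\Lambda_R}\|\mu_x-\mu_y\|\le C_RN^{d-1}$.
\end{lemma}

\begin{proof}
For neighbours $x,y\in\Lambda_R$, the Hahn decomposition gives Borel functions $h_{xy}=-h_{yx}$, with values $\pm1$, such that $(\mu_x-\mu_y)(h_{xy})=\|\mu_x-\mu_y\|$. Take $a_{xy}=-h_{xy}/N$ on these bonds and $a_{xy}=0$ elsewhere. We have $1-e^a\ge-a-a^2$ for $|a|\le1$. Hence \eqref{eq:sym} and the entropy inequality give
\[
\Ent(\Q_N|\PP)\ge-\EQ A_T(a)\ge\sum_{x\sim y\in\Lambda_R}\big(N\mu_x(h_{xy})-\mu_x(1)\big)
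\ge\frac N2\sum_{x\sim y\in\Lambda_R}\|\mu_x-\mu_y\|-2d\sum_{x\in\Lambda_R}\mu_x(1).
\]
The last sum is at most $C_RN^d$ by \eqref{eq:moment}.
\end{proof}

The other ingredient is deterministic. For a probability vector $p$ with finite mean, let
\[
Y_k(p)=\lambda(k+1)\,p_{k+1}-p(\lambda)\,p_k.
\]
Note that $Y\tanh Y\ge0$, with equality only at $Y=0$.

\begin{lemma}\label{lem:stab}
For each $\delta>0$ there is $K\in\N$ such that, for all such $p$,
\[
|p(\lambda)-\varphi(\bar p)|\le\delta\big(1+p(w)\big)+K\sum_{k\le K}Y_k(p)\tanh Y_k(p).
\]
\end{lemma}

\begin{proof}
Suppose that for every $K$ some $p^K$ violates the inequality. The left side is at most $C\bar p$, so $\delta w(\bar p^K)\le\delta p^K(w)\le C\bar p^K$. As $w$ is superlinear, $\bar p^K$ is bounded, and then so is $p^K(w)$. A subsequence therefore converges in the norm $\sum_k(1+k)|p_k|$ to a probability vector $p$.

The left side and each $Y_k$ are continuous in this norm. Hence $|p(\lambda)-\varphi(\bar p)|\ge\delta$, and $Y_k(p)=0$ for all $k$. The latter is \eqref{eq:rec} with $\phi=p(\lambda)$. It gives $\varphi(\bar p)=p(\lambda)$, a contradiction.
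\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repl}]
Fix $k$ and $z$. Write $n=\ell^d$, $p=p^z(\eta)$ and $G(\eta)=\tanh Y_k(p)$. Removing a particle from $y\in B_z$ changes $p(\lambda)$ by at most $c/n$, and changes $p_k$ and $p_{k+1}$ by at most $1/n$. It leaves $p_k$ unchanged unless $\eta(y)\le k+1$, in which case $\lambda(\eta(y))\le C_k$. Consequently
\[
\lambda(\eta(y))\,|G(\eta-1_y)-G(\eta)|\le C_k\big(\eta(y)+\bar p\big)/n.
\]
Let $h_x(\eta)=\mathbf 1\{\eta(x)=k\}\,G(\eta)$, so that $|h_x|\le1$. The last bound gives
\begin{align*}
\frac1n\sum_{x\in B_z}\lambda(\eta(x))\,h_x(\eta-1_x)&=\lambda(k+1)\,p_{k+1}\,G(\eta)+O_k(\bar p/n),\\
\frac1{n^2}\sum_{x,y\in B_z}\lambda(\eta(y))\,h_x(\eta-1_y)&=p(\lambda)\,p_k\,G(\eta)+O_k(\bar p/n).
\end{align*}
Subtract these identities, set $\eta=\eta_t$, and apply $\EQ\int_0^Tdt$. The left side becomes $n^{-2}\sum_{x,y}(\mu_x-\mu_y)(h_x)$, so
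\begin{equation}\label{eq:box}
\EQ\int_0^TY_k(p^z)\tanh Y_k(p^z)\,dt\le\frac1{n^2}\sum_{x,y\in B_0}\|\mu_{z+x}-\mu_{z+y}\|+\frac{C_k}n\,\EQ\int_0^T\bar p^z\,dt.
\end{equation}
Any $x,y\in B_0$ are joined inside $B_0$ by a path of at most $d\ell$ bonds. Translate this path by each $z\in\Lambda_R$. The triangle inequality and Lemma \ref{lem:bv} for $\Lambda_{R+1}$ give
\[
\sum_{z\in\Lambda_R}\|\mu_{z+x}-\mu_{z+y}\|\le C_R\,\ell N^{d-1}.
\]
Thus the sum of \eqref{eq:box} over $z\in\Lambda_R$ is at most $C_{k,R}N^d(\ell/N+\ell^{-d})$. By Lemma \ref{lem:stab} and \eqref{eq:moment}, the $\limsup_N$ in the theorem is at most $C_R\delta+C_{\delta,R}\,\eps$. Let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\section{Finiteness of Entropy Dissipation and the Upper Bound}\label{sec:upper}

From now on all tilts come from vector fields $F\in C_c^\infty([0,T]\times\R^d;\R^d)$. We let $a_{xy}(t)$ be the line integral of $F_t$ along the segment from $x/N$ to $y/N$, and write $S_t(F)$, $A_t(F)$, $M_t(F)$. The functional $S_t$ is linear in $F$. For a gradient, (P1) gives the exact identity
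\begin{equation}\label{eq:L}
N^{-d}S_t(\nabla H)=\cL_t(H,\pi^N),\qquad
\cL_t(H,\pi):=\langle H_t,\pi_t\rangle-\langle H_0,\pi_0\rangle-\int_0^t\langle\partial_sH_s,\pi_s\rangle\,ds.
\end{equation}
For $y=x\pm e_i$ we have $a_{xy}=\pm N^{-1}F_i+\frac12N^{-2}\partial_iF_i+O(N^{-3})$, with $F$ evaluated at $(t,x/N)$. Therefore
\begin{equation}\label{eq:taylor}
\begin{aligned}
N^2\sum_{y:\,y\sim x}(e^{a_{xy}}-1)&=\nabla\cdot F+|F|^2+O(N^{-1}),\\
N^2\sum_{y:\,y\sim x}(a_{xy}e^{a_{xy}}-e^{a_{xy}}+1)&=|F|^2+O(N^{-1}).
\end{aligned}
\end{equation}
All terms vanish for $x\notin\Lambda_R$, where $R$ depends only on the support of $F$. We record the jump rates in the measure $\sigma^N=N^{-d}\sum_x\lambda(\eta_t(x))\,dt\,\delta_{x/N}(du)$ on $[0,T]\times\R^d$, and use the vague topology for such measures.

\begin{proposition}\label{prop:limit}
Let $(\Q_N)$ be admissible. Then the laws of $(\pi^N,\sigma^N)$ under $\Q_N$ are tight. Let $(\pi,\sigma)$ be a subsequential limit in law, with expectation $\bE$. Then $\sup_t\bE\,\cH(\pi_t)<\infty$ and, almost surely, $\pi\in\mathcal C$, the measure $\pi_t(du)\,dt$ has a density $\rho$, and $\sigma=\varphi(\rho)\,du\,dt$.
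\end{proposition}

\begin{proof}
\emph{Step 1: Tightness.} By \eqref{eq:moment}, $\sigma^N$ and each $\pi^N_t$ are tight. Fix $f\in C_c^\infty(\R^d)$ and $\theta,\eps>0$, and take $F=\theta\nabla f$. By \eqref{eq:taylor}, $dA_t(F)/dt\le C_\theta\sum_{x\in\Lambda_R}\eta_t(x)$, where $R$ depends only on $f$. Choose $\delta\le1/C_\theta$ with $T/\delta\in\N$. For $s\le t\le s+\delta\le T$, \eqref{eq:L} gives
\[
\theta N^d\langle f,\pi^N_t-\pi^N_s\rangle\le\log\frac{M_t(F)}{M_s(F)}+\frac1\delta\int_s^{s+\delta}\sum_{x\in\Lambda_R}\eta_{s'}(x)\,ds'.
\]
Apply the maximal inequality for positive supermartingales to the first term, and \eqref{eq:jensen} to the second. Doing so for $\pm f$ on each of the $T/\delta$ intervals, we obtain
\[
\PP\Big(\sup_{|t-s|\le\delta}|\langle f,\pi^N_t-\pi^N_s\rangle|>6\eps\Big)\le\frac{4T}\delta\,e^{(C_R-\theta\eps)N^d}.
\]
Since $\theta$ is arbitrary, \eqref{eq:event} shows that the $\Q_N$-probability of this event tends to zero as $N\to\infty$ and then $\delta\to0$. This estimate on the modulus of continuity, with tightness at each fixed time, implies that $\pi^N$ is tight in $\DD$ and that its limits lie in $\mathcal C$ \cite[Corollary 3.7.4, Theorem 3.10.2]{EK86}.

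\emph{Step 2: Absolute continuity.} Apply \eqref{eq:max} to $Y_i=\Xi^N_{f_i}(\eta_t)$ and divide by $N^d$. Let $N\to\infty$, using uniform integrability, and then let $n\to\infty$, using monotone convergence and \eqref{eq:dual}. This gives $\bE\,\cH(\pi_t)\le C$, uniformly in $t$. By Fubini's theorem, almost surely $\pi_t$ has a density for almost every $t$.

\emph{Step 3: Identification of $\sigma$.} For $G\in C_c^\infty([0,T]\times\R^d)$ let
\[
\Gamma^N_\eps=\int_0^TN^{-d}\sum_zG(t,z/N)\,\varphi\big(\bar p^z(\eta_t)\big)\,dt.
\]
In $\langle G,\sigma^N\rangle$, replace $G(t,x/N)$ by the average of $G(t,z/N)$ over $z\in x-B_0$. The error is $O(\eps)$ in mean, and the result is $\Gamma^N_\eps$ with $p^z(\lambda)$ in place of $\varphi(\bar p^z)$. Theorem \ref{thm:repl} therefore gives
\[
\lim_{\eps\to0}\limsup_N\EQ\big|\langle G,\sigma^N\rangle-\Gamma^N_\eps\big|=0.
\]
By Skorokhod's representation we may assume that $(\pi^N,\sigma^N)\to(\pi,\sigma)$ almost surely. We have $\bar p^z(\eta_t)=(N/\ell)^d\,\pi^N_t(z/N+[0,\eps)^d)$, and $\pi_t$ has a density for almost every $t$. So bounded convergence gives $\Gamma^N_\eps\to\iint G\,\varphi(\bar\rho^\eps)$, where $\bar\rho^\eps_t(u)$ is the average of $\rho_t$ over $u+[0,\eps)^d$.

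By Fatou's lemma, $\iint G\,\varphi(\bar\rho^\eps)\to\langle G,\sigma\rangle$ in probability as $\eps\to0$. On the other hand, $\bar\rho^\eps\to\rho$ in $L^1_\loc$ and $\varphi$ is Lipschitz. Hence $\langle G,\sigma\rangle=\iint G\,\varphi(\rho)$ almost surely. A countable family of $G$ completes the proof.
\end{proof}

Along the subsequence, Proposition \ref{prop:limit}, \eqref{eq:L} and \eqref{eq:taylor} give the joint convergence in law
\begin{equation}\label{eq:conv}
\begin{gathered}
N^{-d}\,\Xi^N_f(\eta_t)\to\Xi_f(\pi_t),\qquad N^{-d}S_t(\nabla H)\to\cL_t(H,\pi),\\
N^{-d}A_t(F)\to\int_0^t\!\!\int\varphi(\rho)\big(\nabla\cdot F+|F|^2\big),
\end{gathered}
\end{equation}
for any finitely many times and test functions. These variables are uniformly integrable, by the remark after \eqref{eq:moment}. We may therefore pass to the limit in the expectation of a maximum of finitely many linear combinations of them.

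\begin{proof}[Proof of Theorem \ref{thm:partial}(i)]
Let $\mathfrak h=-\limsup_NN^{-d}\log\PP(\pi^N\in\mathcal A)$. We may assume that $\mathfrak h<\infty$, and we pass to a subsequence attaining the limit. The laws $\Q_N=\PP(\,\cdot\,|\,\pi^N\in\mathcal A)$ satisfy $N^{-d}\Ent(\Q_N|\PP)\to\mathfrak h$, so they are admissible. Let $\pi$ be a limit point. Since $\mathcal A$ is closed, $\pi\in\mathcal A$ almost surely.

By \eqref{eq:sym} and \eqref{eq:fwd}, we can apply \eqref{eq:max} to finitely many variables of the form $-A_T(F)$, and also to finitely many of the form $\Xi^N_f(\eta_0)+S_T(\nabla H)-A_T(\nabla H)$. Pass to the limit by \eqref{eq:conv}, and then exhaust the test functions by monotone convergence. We obtain
\begin{equation}\label{eq:two}
\bE\,\sup_F\Big\{-\iint\varphi(\rho)\big(\nabla\cdot F+|F|^2\big)\Big\}\le\mathfrak h,
\qquad
\bE\big[\cH(\pi_0)+\mathcal J(\pi)\big]\le\mathfrak h,
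\end{equation}
where
\[
\mathcal J(\pi)=\sup_H\Big\{\cL_T(H,\pi)-\iint\varphi(\rho)\big(\Delta H+|\nabla H|^2\big)\Big\}.
\]
In particular, both random variables in \eqref{eq:two} are almost surely finite.

We use the Riesz theorem in the following form. Let $l$ and $U$ be linear maps from a vector space to $\R$ and to $L^2$. If $\sup_\xi\{l(\xi)-\|U\xi\|^2\}$ is finite, then $l(\xi)=\langle g,U\xi\rangle$ for some $g\in L^2$, and $g$ can be chosen so that the supremum equals $\frac14\|g\|^2$.

With $UF=\varphi^{1/2}(\rho)F$, the first bound in \eqref{eq:two} gives $\nabla\varphi(\rho)\in\varphi^{1/2}(\rho)L^2$. By \eqref{eq:chain}, this is the finiteness of the entropy dissipation. With $UH=\varphi^{1/2}(\rho)\nabla H$, the second bound gives $g$ with $\frac14\|g\|^2=\mathcal J(\pi)$ and
\[
\cL_T(H,\pi)=\iint j\cdot\nabla H\quad\text{for all }H,\qquad j:=\varphi^{1/2}(\rho)g-\nabla\varphi(\rho).
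\]
Take $H$ to be a product of a function of $t$ and a function of $u$. As $\pi$ is continuous, \eqref{eq:ce} follows. So $(\pi,j)$ is a flow and, almost surely,
\[
\inf_{\mathcal A}\cI^{\rm up}\le\cE(\pi,j)\le\cH(\pi_0)+\mathcal J(\pi).
\]
Taking expectations gives $\inf_{\mathcal A}\cI^{\rm up}\le\mathfrak h$.
\end{proof}

\section{The Lower Bound for Smooth Fluctuations}\label{sec:lower}

Fix a smooth flow $(v,j)$. We associate with it the smooth, compactly supported functions
\[
m=\Psi'(v),\qquad q=\frac{\partial_tv}{\varphi(v)},\qquad
F=\frac{\nabla\varphi(v)+j}{2\varphi(v)},\qquad F^*=\frac{\nabla\varphi(v)-j}{2\varphi(v)}.
\]
The field $F$ will drive the process along $v$, and $F^*$ is the corresponding field for the reversed path. We have $F+F^*=\nabla m$ and $F-F^*=j/\varphi(v)$. Together with $\partial_tv=-\nabla\cdot j$, this gives
\begin{equation}\label{eq:alg}
\nabla\cdot(F-F^*)+|F|^2-|F^*|^2=\frac{\nabla\cdot j}{\varphi(v)}=-q.
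\end{equation}
We also have
\begin{equation}\label{eq:alg2}
\partial_tm=q\,\varphi'(v),\qquad\partial_t\psi(m)=v\,\partial_tm,\qquad\int q\,\varphi(v)\,du=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:partial}(ii)]
\emph{Step 1: The change of measure.} Let $D_t=\exp(\Xi^N_{m_0}(\eta_0))\,M_t(F)$. For any stopping time $\tau\le T$,
\[
D_\tau^2=\Big[e^{4\Xi^N_{m_0}(\eta_0)}M_\tau(4F)\Big]^{1/2}\Big[e^{A_\tau(4F)-4A_\tau(F)}\Big]^{1/2}.
\]
The first bracket has mean at most $e^{CN^d}$, since $M(4F)$ is a supermartingale. Because $e^{4a}-1-4(e^a-1)=O(a^2)$, the exponent in the second bracket is at most $C\int_0^T\sum_{x\in\Lambda_R}\eta_s(x)\,ds$. Cauchy--Schwarz and \eqref{eq:jensen} give $\E D_\tau^2\le e^{CN^d}$.

Hence the local martingale $D$ is a true martingale of mean one. The probability measures $\Q_N=D_T\,\PP$ are admissible, since $\Ent(\Q_N|\PP)\le\log\E D_T^2$ by Jensen's inequality.

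\emph{Step 2: Convergence to $v$.} Let $\pi$ be a limit point of $\pi^N$ under $\Q_N$, and fix $t\le T$. For $f\in C_c^\infty(\R^d)$ define
\[
D^*_f=\exp\big(\Xi^N_f(\eta_t)-S_t(F^*)-A_t(F^*)\big).
\]
This variable depends only on the path up to time $t$. So $\EQ[D^*_f/D_t]=\E D^*_f\le1$ by \eqref{eq:bwd}, and Jensen's inequality gives
\[
\EQ\max_{i\le n}\log\big(D^*_{f_i}/D_t\big)\le\log n.
\]
Since $F+F^*=\nabla m$,
\[
\log(D^*_f/D_t)=\Xi^N_f(\eta_t)-\Xi^N_{m_0}(\eta_0)-S_t(\nabla m)+A_t(F)-A_t(F^*).
\]
Divide by $N^d$ and let $N\to\infty$, using \eqref{eq:conv} and \eqref{eq:alg}. Then let $n\to\infty$, using \eqref{eq:dual}. The result is
\[
\bE\,\cH(\pi_t)\le\bE\Big[\Xi_{m_0}(\pi_0)+\cL_t(m,\pi)+\int_0^t\!\!\int q\,\varphi(\rho)\Big].
\]
The first two identities in \eqref{eq:alg2} give
\[
\Xi_{m_0}(\pi_0)+\cL_t(m,\pi)=\Xi_{m_t}(\pi_t)-\int_0^t\!\!\int q\,\varphi'(v)(\rho-v).
\]
Since $\psi(m)=vm-\Psi(v)$, we have
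\[
e(t):=\bE\big[\cH(\pi_t)-\Xi_{m_t}(\pi_t)\big]=\bE\int\Psi(\rho_t|v_t)\,du\ge0.
\]
Combining the last three displays with the third identity in \eqref{eq:alg2}, and then using \eqref{eq:bregman}, we find
\[
e(t)\le\bE\int_0^t\!\!\int q\,\varphi(\rho|v)\le C\int_0^te(s)\,ds.
\]
The function $e$ is bounded, by Proposition \ref{prop:limit} and \eqref{eq:moment}. So $e\equiv0$ by Gronwall's lemma. Thus $\pi_t=v_t$ almost surely for each $t$, and $\pi=v$ by continuity.

This holds for every limit point. Hence $(\pi^N,\sigma^N)\to(v,\varphi(v))$ in $\Q_N$-probability, and in particular $\Q_N(\pi^N\in\mathcal U)\to1$.

\emph{Step 3: The cost.} By Girsanov's theorem for counting processes \cite[Chapter VI]{Bre81}, $J^{xy}$ has intensity $N^2\lambda(\eta_{t-}(x))e^{a_{xy}(t)}$ under $\Q_N$. Therefore
\[
\Ent(\Q_N|\PP)=\EQ\,\Xi^N_{m_0}(\eta_0)+N^2\,\EQ\int_0^T\sum_{x\sim y}\lambda(\eta_t(x))\big(a_{xy}e^{a_{xy}}-e^{a_{xy}}+1\big)\,dt.
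\]
By \eqref{eq:taylor}, Step 2 and uniform integrability,
\[
N^{-d}\Ent(\Q_N|\PP)\to\Xi_{m_0}(v_0)+\iint\varphi(v)|F|^2=\cE(v,j).
\]
Applying \eqref{eq:event} to the event $\{\pi^N\in\mathcal U\}$ finishes the proof.
\end{proof}

\section{Equivalence of the Rate Functions}\label{sec:equiv}

It remains to connect the two halves of Theorem \ref{thm:partial} with Definition \ref{def:rate}.

\begin{theorem}\label{thm:equiv}
We have $\cI^{\rm up}=\cI$. Moreover, for every flow $(\pi,j)$ there are smooth flows $(v^n,j^n)$ with $v^n\to\pi$ in $\DD$ and $\limsup_n\cE(v^n,j^n)\le\cE(\pi,j)$.
\end{theorem}

Fix a flow, with $\rho,b,\beta$ as in Definition \ref{def:flow}. For $0<\eps<1$, let $\kappa_\eps\ge0$ be a standard mollifier on $\R^d$, supported in the ball of radius $\eps$. Convolving in space only, set
\[
\rho^\eps_t=(1-\eps)\,\kappa_\eps*\pi_t+\eps\gamma,\qquad j^\eps=(1-\eps)\,\kappa_\eps*j,\qquad
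b_\eps=\frac{j^\eps}{\sqrt{\rho^\eps}},\qquad\beta_\eps=\frac{\nabla\rho^\eps}{\sqrt{\rho^\eps}}.
\]
The function $\rho^\eps$ is continuous, smooth in space, and at least $\eps\gamma$. By \eqref{eq:ce}, $\rho^\eps_t=\rho^\eps_0-\int_0^t\nabla\cdot j^\eps\,ds$ pointwise. As $\eps\to0$, we have $\rho^\eps\to\rho$ almost everywhere and in $L^1_\loc([0,T]\times\R^d)$.

\begin{lemma}\label{lem:moll}
As $\eps\to0$, $b_\eps\to b$ and $\beta_\eps\to\beta$ in $L^2$. Moreover $\limsup_{\eps\to0}\cE(\rho^\eps,j^\eps)\le\cE(\pi,j)$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|\kappa_\eps*(\sqrt\rho\,b)|^2\le(\kappa_\eps*\rho)(\kappa_\eps*|b|^2)$. Hence $|b_\eps|^2\le\kappa_\eps*|b|^2$, and so $\|b_\eps\|_{L^2}\le\|b\|_{L^2}$. Lebesgue's differentiation theorem gives $b_\eps\to b$ almost everywhere on $\{\rho>0\}$. It does so on $\{\rho=0\}$ as well, because there $\kappa_\eps*|b|^2\to|b|^2=0$. Almost everywhere convergence and the bound on the norms imply convergence in $L^2$. The same proof applies to $\beta$.

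By Lemma \ref{lem:phi}, $r/\varphi(r)$ and $\varphi'(r)$ extend to bounded continuous functions on $[0,\infty)$. So the last integral in \eqref{eq:cost} converges. Finally $\cH(\rho^\eps_0)\le\cH(\pi_0)$, since $\Psi$ is convex and nonnegative, and $\Psi(\gamma)=0$.
\end{proof}

\begin{lemma}\label{lem:cont}
Every $\pi_t$ has a density $\rho_t$, and $\rho^\eps\to\rho$ in $C([0,T];L^1_\loc(\R^d))$.
\end{lemma}

\begin{proof}
We show that $\rho^\eps$ is Cauchy in this space. That suffices, because $\rho^\eps_t\to\pi_t$ vaguely for each $t$. Put $r=\rho^\eps$, $s=\rho^{\eps'}$ and $\theta=r/(r+s)$, and consider $W=(r-s)^2/(r+s)$. Its partial derivatives in $r$ and $s$ are
\[
W_r=1-4(1-\theta)^2,\qquad W_s=1-4\theta^2.
\]
Each is bounded in absolute value by $3|r-s|/(r+s)$, and each has spatial gradient bounded by $8|\nabla\theta|$. Also $|j^\eps|+|j^{\eps'}|\le\sqrt{r+s}\,(|b_\eps|+|b_{\eps'}|)$. For $0\le\chi\in C_c^\infty(\R^d)$ and almost every $t$, it follows that
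\begin{align*}
\Big|\frac d{dt}\int\chi W\Big|&=\Big|\int\nabla(\chi W_r)\cdot j^\eps+\nabla(\chi W_s)\cdot j^{\eps'}\Big|\\
&\le C_\chi\int_{\operatorname{supp}\chi}\Big(|r-s|^{1/2}+\sqrt{r+s}\,|\nabla\theta|\Big)\big(|b_\eps|+|b_{\eps'}|\big).
\end{align*}
Let $\eps,\eps'\to0$. Then $|r-s|^{1/2}\to0$ in $L^2([0,T]\times\operatorname{supp}\chi)$. Furthermore,
\[
\sqrt{r+s}\;\nabla\theta=(1-\theta)\sqrt\theta\;\beta_\eps-\theta\sqrt{1-\theta}\;\beta_{\eps'}\longrightarrow0\quad\text{in }L^2,
\]
by Lemma \ref{lem:moll} and because $\theta\to\frac12$ almost everywhere on $\{\beta\ne0\}$. So the time integral of the bound above tends to zero.

At $t=0$ we have $W\le|r-s|\to0$ in $L^1_\loc(\R^d)$, since $\pi_0$ has a density. Hence $\sup_t\int\chi W\to0$. We conclude from
\[
\Big(\int\chi|r-s|\Big)^2\le\int\chi W\cdot\int\chi(r+s),
\]
whose last factor is bounded uniformly in $t,\eps,\eps'$ because $\pi\in\mathcal C$.
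\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
\emph{Step 1: $\cI^{\rm up}=\cI$.} Suppose that $\cI(\pi)<\infty$, and let $g$ be a control as in Definition \ref{def:rate}. By \eqref{eq:chain}, $j=\varphi^{1/2}(\rho)g-\nabla\varphi(\rho)$ defines a flow, of cost at most $\cH(\pi_0)+\frac14\|g\|^2_{L^2}$.

Conversely, let $(\pi,j)$ be a flow. Lemma \ref{lem:cont} and \eqref{eq:chain} give the regularity required in Definition \ref{def:rate}. The control $g=(j+\nabla\varphi(\rho))/\varphi^{1/2}(\rho)$, set to zero on $\{\rho=0\}$, then shows that $\cI(\pi)\le\cE(\pi,j)$.

\emph{Step 2: Sobolev regularity of the mollified flow.} By \eqref{eq:bregman} with $v=\gamma$, we have $\rho_0-\gamma\in L^1(\R^d)+L^2(\R^d)$. Hence $\rho^\eps_0-\gamma=(1-\eps)\kappa_\eps*(\rho_0-\gamma)$ belongs to the Sobolev space $H^d(\R^d)$.

Let $\chi$ be any translate of a fixed smooth cutoff that equals one on the unit ball. By \eqref{eq:ce} and Young's inequality,
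\[
\frac d{dt}\langle\chi^2,\pi_t\rangle=2\int\chi\sqrt{\rho}\;b\cdot\nabla\chi\le\langle\chi^2,\pi_t\rangle+\|\nabla\chi\|_\infty^2\,\|b_t\|^2_{L^2(\R^d)}.
\]
The initial value $\langle\chi^2,\pi_0\rangle$ is bounded uniformly over translates. By Gronwall's lemma, the $\pi_t$-mass of a unit ball is therefore bounded uniformly in $t$ and in the centre. For each multi-index $\alpha$, Cauchy--Schwarz now gives
\[
|\partial^\alpha j^\eps|^2\le\big(|\partial^\alpha\kappa_\eps|*\rho\big)\big(|\partial^\alpha\kappa_\eps|*|b|^2\big)\le C_{\alpha,\eps}\,|\partial^\alpha\kappa_\eps|*|b|^2.
\]
Thus $j^\eps\in L^2([0,T];H^{d+1})$, and consequently $\rho^\eps-\gamma\in C([0,T];H^d)$.

\emph{Step 3: The smooth approximation.} Keep $\eps$ fixed. Choose $f^n\in C_c^\infty(\R^d)$ converging to $\rho^\eps_0-\gamma$ in $H^d$, and $j^n\in C_c^\infty([0,T]\times\R^d;\R^d)$ converging to $j^\eps$ in $L^2([0,T];H^{d+1})$. Define
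\[
v^n_t=\gamma+f^n-\int_0^t\nabla\cdot j^n_s\,ds.
\]
Then $v^n-\gamma$ is smooth and compactly supported, and $v^n-\rho^\eps\to0$ in $C([0,T];H^d)$. Since $H^d(\R^d)\subset L^\infty(\R^d)$, the convergence is uniform. The function $\rho^\eps$ is bounded and at least $\eps\gamma$. So for large $n$ the $v^n$ take values in a fixed compact subset of $(0,\infty)$, and $(v^n,j^n)$ is a smooth flow.

In \eqref{eq:cost}, the fields $j^n$ and $\nabla v^n$ converge in $L^2$, while the coefficients $\varphi'(v^n)$ and $1/\varphi(v^n)$ converge uniformly. Also $\cH(v^n_0)\to\cH(\rho^\eps_0)$, because $\Psi(r)/(r-\gamma)^2$ extends continuously to $(0,\infty)$. Hence $v^n\to\rho^\eps$ in $\DD$ and $\cE(v^n,j^n)\to\cE(\rho^\eps,j^\eps)$. Lemmas \ref{lem:moll} and \ref{lem:cont} and a diagonal choice complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Theorem \ref{thm:partial}(i) together with $\cI^{\rm up}=\cI$. For the lower bound, let $(\pi,j)$ be any flow with $\pi\in\mathcal U$. The smooth paths $v^n$ of Theorem \ref{thm:equiv} lie in $\mathcal U$ for large $n$, so Theorem \ref{thm:partial}(ii) gives
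\[
\liminf_NN^{-d}\log\PP(\pi^N\in\mathcal U)\ge-\limsup_n\cE(v^n,j^n)\ge-\cE(\pi,j).
\]
The supremum of the right side over all such flows is $-\inf_{\mathcal U}\cI^{\rm up}=-\inf_{\mathcal U}\cI$.
\end{proof}

\begin{thebibliography}{BDGJL07}

\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd edition, Birkh\"auser, 2008.

\bibitem[And82]{And82} E.~D.~Andjel. Invariant measures for the zero range process. \emph{Ann. Probab.} 10 (1982), 525--547.

\bibitem[BDGJL07]{BDGJL07} L.~Bertini, A.~De Sole, D.~Gabrielli, G.~Jona-Lasinio and C.~Landim. Large deviations of the empirical current in interacting particle systems. \emph{Theory Probab. Appl.} 51 (2007), 2--27.

\bibitem[BKL95]{BKL95} O.~Benois, C.~Kipnis and C.~Landim. Large deviations from the hydrodynamical limit of mean zero asymmetric zero range processes. \emph{Stochastic Process. Appl.} 55 (1995), 65--89.

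\bibitem[BLM09]{BLM09} L.~Bertini, C.~Landim and M.~Mourragui. Dynamical large deviations for the boundary driven weakly asymmetric exclusion process. \emph{Ann. Probab.} 37 (2009), 2357--2403.

\bibitem[Br\'e81]{Bre81} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem[Che75]{Che75} L.~H.~Y.~Chen. Poisson approximation for dependent trials. \emph{Ann. Probab.} 3 (1975), 534--545.

\bibitem[DE97]{DE97} P.~Dupuis and R.~S.~Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem[EK86]{EK86} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[FG23]{FG23} B.~Fehrman and B.~Gess. Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift. \emph{Invent. Math.} 234 (2023), 573--636.

\bibitem[FGH25]{FGH25} B.~Fehrman, B.~Gess and D.~Heydecker. Matching large deviation bounds of the zero-range process in the whole space. arXiv:2507.23452, 2025.

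\bibitem[GH23]{GH23} B.~Gess and D.~Heydecker. The porous medium equation: large deviations and gradient flow with degenerate and unbounded diffusion. arXiv:2303.11289, 2023.

\bibitem[GPV88]{GPV88} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem[KL99]{KL99} C.~Kipnis and C.~Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem[KOV89]{KOV89} C.~Kipnis, S.~Olla and S.~R.~S.~Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42 (1989), 115--137.

\bibitem[LSV96]{LSV96} C.~Landim, S.~Sethuraman and S.~R.~S.~Varadhan. Spectral gap for zero-range dynamics. \emph{Ann. Probab.} 24 (1996), 1871--1902.

\bibitem[LZ88]{LZ88} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

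\bibitem[Mar18]{Mar18} M.~Mariani. A $\Gamma$-convergence approach to large deviations. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18 (2018), 951--976.

\bibitem[QRV99]{QRV99} J.~Quastel, F.~Rezakhanlou and S.~R.~S.~Varadhan. Large deviations for the symmetric simple exclusion process in dimensions $d\ge3$. \emph{Probab. Theory Related Fields} 113 (1999), 1--84.

\bibitem[ST26]{ST26} I.~Seo and K.~Tsunoda. Large deviations for additive functionals of one-dimensional zero-range processes. arXiv:2610.12814, 2026.

\bibitem[Yau91]{Yau91} H.-T.~Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22 (1991), 63--80.

\end{thebibliography}

\end{document}
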